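# A short proof of the discrepancy bound for deterministic acceptance–rejection sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Dick proved that acceptance–rejection sampling from a pseudo-convex density, driven by a $(t,m,s)$-net in base $b$, has star discrepancy $O(N^{-1/s})$. We give a half-page proof based on Fubini's theorem. It uses no surface areas, no count of boundary cells and no limiting argument. It holds for every sample size, and its constant is at most half of the one the original argument yields.

The constant printed in the original theorem contains a rounding error. We prove the printed inequality for all $b\le 11$, and in every base whenever that rounding step is valid. We show that it is false for $b=2^{16}$.

## 1. The theorem and previous work

### Setting

Let $s\ge2$ and $\psi:[0,1]^{s-1}\to[0,L]$, with $C=\int\psi>0$. The acceptance region is
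$$A=\{x\in[0,1]^s:\ Lx_s\le\psi(x_1,\dots,x_{s-1})\}.$$
We assume that $A$ is *pseudo-convex, with $p$ parts and $q$ convex parts*. This means that $A$ is covered by disjoint convex sets $A_1,\dots,A_p\subseteq[0,1]^s$ such that $A_j\subseteq A$ for $j\le q$, and $A_j\setminus A$ is convex for $j>q$. No set is required to be open or closed.

A *$(t,m,s)$-net in base $b$* is a list of $M=b^m$ points in $[0,1)^s$ such that every box
$$\prod_{i=1}^s\big[a_ib^{-d_i},(a_i+1)b^{-d_i}\big)\subseteq[0,1)^s,\qquad a_i,d_i\in\mathbb Z_{\ge0},\quad \sum_i d_i=m-t,$$
contains exactly $b^t$ of them. A *$(t,s)$-sequence* is a sequence whose blocks $(x_n)_{\ell b^m\le n<(\ell+1)b^m}$ are such nets for all $\ell\ge0$ and $m\ge t$.

The sampler [ZD, Algorithm 2] takes a net, keeps the $N$ points that lie in $A$, and deletes their last coordinate. Its output $y_1,\dots,y_N$ has star discrepancy
$$D^*=\sup_{\tau\in[0,1]^{s-1}}\left|\frac{\#\{n:y_n\in[0,\tau)\}}{N}-\frac1C\int_{[0,\tau)}\psi\right|.$$

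### What was known

The main theorem of Zhu and Dick [ZD, Theorem 1] states that, for nets taken from a $(t,s)$-sequence and for large enough $N$,
$$D^*\le 8\,\frac LC\,(2p-q)\,s\,b^{t/s}N^{-1/s}.\tag{1}$$
Their proof is the simplest I know of. It has three steps.

1. A convex set is approximated from inside and outside by grid cubes of side $b^{-k}$, where $k=\lfloor(m-t)/s\rfloor$. For planar nets this argument appears in Aistleitner, Brauchart and Dick [ABD, Theorem 14], who attribute the result to Larcher. The geometric core is that the volume error is at most $2sb^{-k}$ [ZD, Lemma 7]. This estimate goes back to Niederreiter and Wills [NW] and is not proved in [ZD]. Only the weaker bound $2s^{3/2}b^{-k}$ is sketched there, using monotonicity of surface area.
2. A pseudo-convex set is written as a signed sum of $2p-q$ convex sets, as in [ABD].
3. The normalisation by $N$ is handled through the limit $N/M\to C/L$.

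The geometric core can also be approached by counting the boundary cells of a convex body; see Lassak [La] and Bárány and Frankl [BF]. Later papers of Zhu and Dick give bounds in terms of Minkowski content or covering numbers [ZD2], and faster rates for special drivers and smooth densities when $s=2$ [ZD3].

The proof of [ZD, Lemma 1] ends with the inequality $b^{-k}\le b^{t/s}M^{-1/s}$, which holds only when $s$ divides $m-t$. What the argument of [ZD] establishes in general is
$$D^*\le 8\,\frac LC\,(2p-q)\,s\,b^{-k}\qquad\text{for large enough }N.\tag{2}$$

### What is proved here

**Theorem.** *Write $m-t=ks+r$ with $0\le r<s$, and put*
$$H=(s-r)\,b^{-k}+r\,b^{-k-1}\ \le\ s\,b^{-k}.$$
*For every $(t,m,s)$-net in any base $b\ge2$ with $N\ge1$,*
$$D^*\le 4\,\frac LC\,(2p-q)\,H.\tag{3}$$

This improves (2) by a factor of at least two in all cases and removes the condition that $N$ be large. Section 3 derives (1) from it when $b\le11$ or $s\mid m-t$. That section also gives a counterexample to (1), so a correction for large bases is unavoidable.

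The proof has two simplifications.

* **Step 1.** We enlarge a set along one coordinate at a time, treating convex sets and their complements together. The geometric core then reduces to the fact that an interval has two ends, and no inner approximation is needed.
* **Step 3.** We normalise by the volume of $A$ instead of by $N/M$, so no limit is needed.

Step 2 is kept from [ABD]. Arguing along axis-parallel lines is a classical idea in lattice-point counting, as in Davenport [Da]. For cubical cells the inequality in the lemma below is known, and the contribution is its short proof.

## 2. The proof

We use only Fubini's theorem and the Lebesgue measurability of convex sets.

For $E\subseteq\mathbb R^s$, let $\mu(E)$ be the fraction of net points in $E$, and let $\lambda(E)$ be the volume of $E\cap[0,1]^s$. Both are probability measures. Put $\nu=\mu-\lambda$.

Partition $[0,1)^s$ into a grid of half-open cells with sides $h_1,\dots,h_s$, where $r$ of the $h_i$ equal $b^{-k-1}$ and the others equal $b^{-k}$. Then $\sum_i h_i=H$. By the net property, $\mu$ and $\lambda$ agree on every cell.

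**Lemma.** *Every convex set $K\subseteq\mathbb R^s$ satisfies $|\nu(K)|\le2H$.*

*Proof.* Let $E_0$ be either $K$ or its complement $K^c$ in $\mathbb R^s$. With $e_i$ the $i$-th coordinate vector, define
$$E_i=E_{i-1}+[-h_i,h_i]\,e_i\qquad(i=1,\dots,s).$$
If $E_0=K$, every $E_i$ is convex. If $E_0=K^c$, every $E_i^c$ is convex, because it is an intersection of translates of $E_{i-1}^c$.

So a line parallel to $e_i$ meets $E_{i-1}$ in an interval or in the complement of an interval, where the interval may be empty or unbounded. Passing to $E_i$ lengthens the interval, or shortens the missing interval, by at most $h_i$ at each end. By Fubini's theorem,
$$\lambda(E_i)\le\lambda(E_{i-1})+2h_i.$$
The union $W$ of the cells that meet $E_0$ lies in $E_0+\prod_i[-h_i,h_i]=E_s$. Hence
$$\mu(E_0)\le\mu(W)=\lambda(W)\le\lambda(E_s)\le\lambda(E_0)+2H.$$
Thus both $\nu(K)$ and $\nu(K^c)=-\nu(K)$ are at most $2H$. ∎

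*Proof of the Theorem.* Fix $\tau$ and let $B=[0,\tau)\times[0,1]$. The identity
$$1_A=\sum_{j=1}^p1_{A_j}-\sum_{j=q+1}^p1_{A_j\setminus A}$$
involves $2p-q$ convex sets, and they remain convex when intersected with $B$. By the Lemma,
$$|\nu(A)|,\ |\nu(A\cap B)|\le2(2p-q)H.$$
The fraction of output points in $[0,\tau)$ is $\theta=\mu(A\cap B)/\mu(A)\in[0,1]$. The target probability is $\lambda(A\cap B)/\lambda(A)$, and $\lambda(A)=C/L$. Since $\mu(A\cap B)-\theta\mu(A)=0$,
$$\left|\theta-\frac{\lambda(A\cap B)}{\lambda(A)}\right|=\frac{|\nu(A\cap B)-\theta\,\nu(A)|}{\lambda(A)}\le4\,\frac LC\,(2p-q)H.\qquad∎$$

Only the convexity of $B$ was used. So (3) also holds when the supremum defining $D^*$ runs over all convex subsets of $[0,1]^{s-1}$.

## 3. Comparison with the printed constant

The proof is complete. This section rewrites (3) in the form (1) and shows why (1) needs correcting.

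**Corollary.** *Put $u=r/s$ and $\kappa=(1-u)b^u+ub^{u-1}$. Then $\kappa\le b^{u}\le b^{1-1/s}$, and for every $N\ge1$,*
$$D^*\le4\kappa\,\frac LC\,(2p-q)\,s\,b^{t/s}N^{-1/s}.\tag{4}$$
*In particular, (1) holds for every $N\ge1$ if $s\mid m-t$ or if $b\le11$.*

*Proof.* We have $H=\kappa s\,b^{t/s}M^{-1/s}$ and $N\le M$, which gives (4). It remains to check that $\kappa\le2$ in the stated cases. If $s\mid m-t$, or if $b=2$ (the base used in the experiments of [ZD]), this follows at once from $\kappa\le b^u$.

In general $\partial\kappa/\partial b=u(1-u)b^{u-2}(b-1)\ge0$, so it suffices to treat $b=11$. The inequality $z\le e^{z-1}$ with $z=(\frac{11}{10}-u)\ln11$ gives
$$\kappa=\frac{10}{11}\,11^u\Big(\frac{11}{10}-u\Big)\le\frac{10\cdot11^{1/10}}{e\ln11}<1.96.\qquad∎$$

For the counterexample take $s=2$, $\psi(x)=x$ and $L=1$. Then $C=1/2$, and $A$ is the triangle on and below the diagonal, so $p=q=1$. Inequality (1) reads
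$$D^*\le32\,b^{t/2}N^{-1/2}.$$

**Proposition.** *Let $b$ be a power of $2$ and let $t\ge0$. There is a $(t,2)$-sequence in base $b$ such that, for this density and every odd $m-t\ge3$, its first $b^m$ points give*
$$D^*>\frac{\sqrt b}{8}\,b^{t/2}N^{-1/2}.$$
*Hence for $b=2^{16}$, inequality (1) fails for arbitrarily large $N$.*

*Proof.* First let $t=0$. We use the sequence of Faure [Fa], in Niederreiter's version for prime powers [Ni].

*The sequence.* Identify the digits $0,\dots,b-1$ with the elements of $\mathbb F_b$, matching the zeros. For $n=\sum_j n_jb^j$ let $f_n(z)=\sum_j n_jz^j\in\mathbb F_b[z]$. For a polynomial $f=\sum_j a_jz^j$ let $v(f)=\sum_j a_jb^{-j-1}\in[0,1)$. The map $v$ is injective. Define
$$x_n=\big(v(f_n(z)),\ v(f_n(z+1))\big).$$
Prescribing the first $d_1$ and $d_2$ digits of the two coordinates prescribes $f_n$ modulo $z^{d_1}$ and modulo $(z+1)^{d_2}$. Suppose $d_1+d_2=m$. For $\ell b^m\le n<(\ell+1)b^m$, the polynomials $f_n$ form a complete residue system modulo $z^{d_1}(z+1)^{d_2}$. By the Chinese remainder theorem, $(x_n)$ is a $(0,2)$-sequence.

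*Points on the diagonal.* Take $m=2k+1$ with $k\ge1$. The first $M=b^m$ points correspond to the polynomials of degree at most $2k$. In characteristic two, $f(z)\mapsto f(z+1)$ is an involution on these polynomials. The point set is therefore symmetric in the diagonal, and its diagonal points correspond to the fixed polynomials.

Every polynomial can be written uniquely as $g(z^2+z)+z\,h(z^2+z)$, and it is fixed exactly when $h=0$. So the number of diagonal points is
$$R=b^{k+1}=\sqrt{bM}<M.$$
Adding a constant preserves the fixed polynomials. Hence the first digit of the diagonal points is equidistributed, and $R/2$ of them lie in $[0,\frac12)^2$.

*The discrepancy.* By symmetry, $N=(M+R)/2<M$. The accepted points with first coordinate below $\frac12$ are exactly the accepted points in $[0,\frac12)^2$. This square contains $M/4$ net points, so by symmetry $(M/4+R/2)/2$ of them are accepted. The target probability of $[0,\frac12)$ is $\frac14$. Therefore
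$$D^*\ge\frac{M/4+R/2}{M+R}-\frac14=\frac{R}{8N}=\frac{\sqrt{bM}}{8N}>\frac{\sqrt b}{8}\,N^{-1/2}.$$

For $t>0$, repeat each term $b^t$ times. This gives a $(t,2)$-sequence. After replacing $m$ by $m+t$, both $D^*$ and $b^{t/2}N^{-1/2}$ are unchanged. ∎

In this example (4) gives $D^*\le12\sqrt b\,b^{t/2}N^{-1/2}$. So for $s=2$ the dependence of (4) on the base is sharp up to an absolute constant. I have not determined the smallest base for which (1) fails; it lies between $12$ and $2^{16}$. The bounds (3) and (4) hold in every base.

## References

[ABD] C. Aistleitner, J. S. Brauchart and J. Dick, Point sets on the sphere $\mathbb S^2$ with small spherical cap discrepancy, *Discrete Comput. Geom.* 48 (2012), 990–1024. arXiv:1109.3265.

[BF] I. Bárány and P. Frankl, Cells in the box and a hyperplane, *J. Eur. Math. Soc.* 25 (2023), 2863–2877.

[Da] H. Davenport, On a principle of Lipschitz, *J. London Math. Soc.* 26 (1951), 179–183.

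[Fa] H. Faure, Discrépance de suites associées à un système de numération (en dimension $s$), *Acta Arith.* 41 (1982), 337–351.

[La] M. Lassak, Covering the boundary of a convex set by tiles, *Proc. Amer. Math. Soc.* 104 (1988), 269–272.

[Ni] H. Niederreiter, Point sets and sequences with small discrepancy, *Monatsh. Math.* 104 (1987), 273–337.

[NW] H. Niederreiter and J. M. Wills, Diskrepanz und Distanz von Maßen bezüglich konvexer und Jordanscher Mengen, *Math. Z.* 144 (1975), 125–134. (Cited as reported in [ZD].)

[ZD] H. Zhu and J. Dick, Discrepancy bounds for deterministic acceptance-rejection samplers, *Electron. J. Stat.* 8 (2014), 678–707. arXiv:1307.1185.

[ZD2] H. Zhu and J. Dick, Discrepancy estimates for acceptance-rejection samplers using stratified inputs, arXiv:1408.1742.

[ZD3] H. Zhu and J. Dick, A discrepancy bound for deterministic acceptance-rejection samplers beyond $N^{-1/2}$ in dimension 1, arXiv:1510.05351.
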